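\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}

\newcommand{\e}{\mathbb{E}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\px}{\mathcal{P}}
\newcommand{\ux}{\mathcal{U}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\indi}{\mathbf{1}}
\newcommand{\av}{{|\cdot|}}

\begin{document}

\title{An elementary proof of infinite step replica symmetry breaking\\ at zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Auffinger, Chen and Zeng that, for every mixed $p$-spin model and every external field, the zero temperature Parisi measure has infinite support. We show that a jump of any fixed size, placed close enough to $1$, lowers the Parisi functional of a step function. The proof compares two values of the functional directly, and its tools are the heat equation and the mean value theorem.
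\end{abstract}

\section{Introduction and main results}

\subsection{The Model and the Parisi Formula}

Mean field spin glasses are random functions on a high-dimensional cube whose near maximizers are expected to form a hierarchy of clusters \cite{MPV}. A basic question is how many levels this hierarchy has.

The Hamiltonian of the mixed $p$-spin model with external field $h\in\rz$ is
\[
H_N(\sigma)=X_N(\sigma)+h\sum_{i=1}^N\sigma_i,\qquad \sigma\in\{-1,1\}^N,
\]
where $X_N$ is a centered Gaussian process with
\[
\e X_N(\sigma^1)X_N(\sigma^2)=N\xi\Bigl(\frac1N\sum_{i=1}^N\sigma_i^1\sigma_i^2\Bigr),
\qquad \xi(s)=\sum_{p\ge2}c_p^2s^p.
\]
As usual, we assume $0<\sum_{p}2^pc_p^2<\infty$. In particular, $\xi'$ is strictly increasing on $[0,1]$ and $0<\xi''(1)<\infty$. The choice $\xi(s)=s^2/2$ gives the Sherrington-Kirkpatrick (SK) model \cite{SK}.

Let $\ux$ be the set of nonnegative, nondecreasing, right-continuous and integrable functions on $[0,1)$. Each $\ga\in\ux$ is the distribution function of a measure $\ga(dt)$ on $[0,1)$. The zero temperature Parisi functional is
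\begin{equation}\label{functional}
\px(\ga)=\Psi_\ga(0,h)-\frac12\int_0^1t\xi''(t)\ga(t)\,dt,
\end{equation}
where
\begin{equation}\label{pde}
\partial_t\Psi_\ga=-\frac{\xi''(t)}2\bigl(\partial_{xx}\Psi_\ga+\ga(t)(\partial_x\Psi_\ga)^2\bigr),
\qquad \Psi_\ga(1,x)=|x|.
\end{equation}
For step functions, \eqref{pde} is solved by the Cole-Hopf transformation, and $\px$ extends from step functions to $\ux$ by continuity in $L^1$. Auffinger and Chen \cite[Theorem 1 and the proof of Lemma 3]{AC17} showed that $\px$ attains its minimum and that
\[
\lim_{N\to\infty}\max_\sigma\frac{H_N(\sigma)}N=\min_{\ga\in\ux}\px(\ga)\quad\text{a.s.}
\]
The minimizer $\ga_P$ is unique \cite[Theorem 4]{CHL}, and $\ga_P(dt)$ is called the Parisi measure at zero temperature.

This formula is the limit as $\beta\to\infty$ of the formula for the free energy at inverse temperature $\beta$, which was proposed by Parisi \cite{Parisi} and proved through the work of Guerra \cite{Guerra}, Talagrand \cite{Tal} and Panchenko \cite{Pan}. In the latter, the boundary condition in \eqref{pde} is $\beta^{-1}\log(2\cosh\beta x)$, and one minimizes over $\ga=\beta\alpha$ with $\alpha$ a probability distribution function on $[0,1]$. We write $\alpha_{P,\beta}$ for the unique minimizer \cite{AC15}. In Parisi's theory, the points in the support of $\alpha_{P,\beta}(dt)$ label the levels of replica symmetry breaking, and he predicted that the SK model has infinitely many of them at low temperature.

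\subsection{Main Results}

The purpose of this paper is to give a simple proof of the following result of Auffinger, Chen and Zeng.

\begin{theorem}[{\cite[Theorem 1]{ACZ}}]\label{main}
For every $\xi$ and $h$, the support of $\ga_P(dt)$ is infinite.
\end{theorem}

As they observed, a statement at positive temperature follows by compactness.

\begin{theorem}[{\cite[Theorem 2]{ACZ}}]\label{positive}
For every $\xi$ and $h$, the number of points in the support of $\alpha_{P,\beta}(dt)$ tends to infinity as $\beta\to\infty$.
\end{theorem}

Much more is now known for the SK model with $h=0$. Lopatto \cite{Lop} proved that the support is an interval for every $\beta>1$, and H.-B. Chen \cite{HBC} proved that it equals $[0,1)$ at zero temperature. A second proof of the latter result appears in the OpenAI preprint \cite{OAI}. It includes a boundary-layer argument showing that $\ga_P$ is not constant near $1$, which already gives Theorem \ref{main} for that model. That argument and the one in \cite{ACZ} are the closest to ours.

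\subsection{Our Approach}

We use the perturbation introduced in \cite{ACZ}: given a step function $\ga$, raise its last value from $m$ to $M$ on a short interval $[q,1)$. In \cite{ACZ}, the resulting functional is differentiated twice in $q$. The second derivative contains expectations of terms that become singular as $q\to1$, and most of the work goes into controlling them and finding the sign when $M$ is large. The papers \cite{HBC,OAI} work instead with the optimality conditions for $\ga_P$. These rest on regularity theory for \eqref{pde}, the associated controlled diffusion, and a formula for the first variation of $\px$.

We do not differentiate $\px$, and we use no stochastic calculus. Put $\ep=\xi'(1)-\xi'(q)$. The perturbation raises $\Psi_\ga(q,\cdot)$ by the constant $(M-m)\ep/2$, minus a nonnegative deficit caused by the corner of $|x|$. The constant cancels against the linear term in \eqref{functional} up to $O(\ep^2)$; a cancellation of this kind also appears in \cite{AC17}. The deficit has area at least of order $\ep^{3/2}$ (Lemma \ref{corner}), and each step of the Cole-Hopf recursion retains a fixed fraction of it (Lemma \ref{transfer}). Since $\ep^{3/2}$ dominates $\ep^2$, the functional goes down. This works for every $M>m$. It also covers $\ga\equiv0$, a case that \cite{ACZ} excludes by quoting \cite{CHL}.

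\section{Lowering the Parisi functional of a step function}

Fix $n\ge0$ and numbers
\[
0=q_0<q_1<\cdots<q_{n+1}=1,\qquad 0\le m_0\le m_1\le\cdots\le m_n<\infty.
\]
Let $\ga\in\ux$ be equal to $m_i$ on $[q_i,q_{i+1})$. For $M>m_n$ and $q\in(q_n,1)$, set
\[
\ga_q=\ga\,\indi_{[0,q)}+M\,\indi_{[q,1)}\in\ux.
\]
The following statement is proved in \cite[Theorem 3]{ACZ} for large $M$.

\begin{theorem}\label{lower}
For every $M>m_n$, we have $\px(\ga_q)<\px(\ga)$ for all $q$ sufficiently close to $1$.
\end{theorem}

\subsection{The Cole-Hopf representation of $\px$}

Let $z$ be a standard Gaussian random variable, and let $p_v$ be the density of $\sqrt v z$ for $v>0$. For a continuous function $f$ of at most linear growth, define
\[
T_{m,v}f(x)=\frac1m\log\e\, e^{mf(x+\sqrt vz)}\quad(m>0),
\qquad T_{0,v}f(x)=\e f(x+\sqrt vz).
\]
Then $T_{m,v}f$ is again continuous and of at most linear growth. The operators $T_{m,v}$ preserve order and nonnegativity, commute with the addition of constants, and satisfy $T_{m,v}T_{m,w}=T_{m,v+w}$. The Cole-Hopf solution of \eqref{pde} is given by
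\begin{equation}\label{recursion}
\Psi_\ga(q_i,\cdot)=T_{m_i,v_i}\Psi_\ga(q_{i+1},\cdot),
\qquad v_i:=\xi'(q_{i+1})-\xi'(q_i)>0,\qquad 0\le i\le n.
\end{equation}
The same recursion, with one more step, gives $\Psi_{\ga_q}$.

\subsection{Two auxiliary lemmas}

The first lemma concerns the interval $[q,1)$. For $m\ge0$ and $\ep>0$, write
\[
A_{m,\ep}=T_{m,\ep}\av-\frac{m\ep}2.
\]

\begin{lemma}\label{corner}
Let $0\le m<M$. Then $A_{m,\ep}\ge A_{M,\ep}\ge0$, and there is $c=c(m,M)>0$ such that
\[
\int_{-1}^1(A_{m,\ep}-A_{M,\ep})\,dx\ge c\,\ep^{3/2}\qquad\text{for all }0<\ep\le1.
\]
\end{lemma}

\begin{proof}
The function $Z_m(s,x)=\e\, e^{m|x+\sqrt sz|}$ solves the heat equation $\partial_sZ_m=\frac12\partial_{xx}Z_m$. Since $(e^{m|x|})''=m^2e^{m|x|}+2m\delta_0$ as distributions, we get $\partial_sZ_m=\frac{m^2}2Z_m+mp_s$. For $m>0$, dividing by $mZ_m$ and integrating over $s\in(0,\ep)$ gives
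\begin{equation}\label{key}
A_{m,\ep}(x)=|x|+\int_0^\ep\frac{p_s(x)}{Z_m(s,x)}\,ds.
\end{equation}
This also holds for $m=0$, because $|x|''=2\delta_0$ and $Z_0=1$. As $Z_m\le Z_M$, the first claim follows.

For $|x|\le1$ and $s\le1$, we have $Z_m\le Z_M\le K:=\e\, e^{M(1+|z|)}$ and
\[
Z_M(s,x)-Z_m(s,x)\ge(M-m)\,\e|x+\sqrt sz|\ge(M-m)|x|.
\]
Therefore, by \eqref{key},
\[
\int_{-1}^1(A_{m,\ep}-A_{M,\ep})\,dx
\ge\frac{M-m}{K^2}\int_0^\ep\int_{-\sqrt s}^{\sqrt s}|x|\,p_s(x)\,dx\,ds.
\]
The inner integral equals $\sqrt s\,\e\bigl[|z|\indi_{\{|z|\le1\}}\bigr]$, which proves the second claim.
\end{proof}

\begin{remark}
The differentiated form of \eqref{key} is among the formulas computed in the proof of \cite[Lemma 1]{ACZ}, where it serves to verify the PDE. What shortens the argument here is that the right side of \eqref{key} is decreasing in $m$.
\end{remark}

The second lemma carries a difference through one step of the recursion.

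\begin{lemma}\label{transfer}
Let $T=T_{m,v}$ with $m\ge0$ and $v>0$. If $f\ge g\ge0$ are continuous and of at most linear growth, then
\[
Tf-Tg\ge e^{-mTf}\,\bigl(p_v*(f-g)\bigr).
\]
\end{lemma}

\begin{proof}
For $m=0$ the two sides are equal. For $m>0$, the mean value theorem, used twice, gives
\[
me^{mTf}(Tf-Tg)\ge e^{mTf}-e^{mTg}=p_v*(e^{mf}-e^{mg})\ge m\,p_v*(f-g).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

Write $m=m_n$ and $\ep=\xi'(1)-\xi'(q)$, and take $q$ so close to $1$ that $\ep\le\min(1,v_n/2)$. Set $f_{n+1}=A_{m,\ep}$, $g_{n+1}=A_{M,\ep}$, and
\[
f_i=\Psi_\ga(q_i,\cdot)-\frac{m\ep}2,\qquad
g_i=\Psi_{\ga_q}(q_i,\cdot)-\frac{M\ep}2,\qquad 0\le i\le n.
\]
Since $\ga=\ga_q$ on $[0,q)$, the two sequences obey the same recursion. Indeed, by \eqref{recursion},
\[
f_i=T_{m_i,w_i}f_{i+1},\qquad g_i=T_{m_i,w_i}g_{i+1},\qquad 0\le i\le n,
\]
where $w_i=v_i$ for $i<n$ and $w_n=v_n-\ep$. Lemma \ref{corner} then shows that $f_i\ge g_i\ge0$ for all $i$.

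Let $I=[-1-|h|,1+|h|]$ and
\[
\kappa=\min\bigl\{e^{-m_i\Psi_\ga(q_i,x)}p_w(x-y):\ 0\le i\le n,\ \ x,y\in I,\ \ v_i/2\le w\le v_i\bigr\}.
\]
This number does not depend on $q$, and it is positive by compactness. As $f_i\le\Psi_\ga(q_i,\cdot)$, Lemma \ref{transfer} yields
\[
f_i(x)-g_i(x)\ge\kappa\int_I(f_{i+1}-g_{i+1})\,dy,\qquad x\in I,\quad 0\le i\le n.
\]
The interval $I$ contains both $h$ and $[-1,1]$. Iterating this bound and applying Lemma \ref{corner}, we obtain
\begin{equation}\label{gain}
f_0(h)-g_0(h)\ge c'\ep^{3/2},
\end{equation}
with $c'=c\kappa^{n+1}$. Finally, $\int_q^1t\xi''(t)\,dt\ge q\ep$, and so
\begin{align}
\px(\ga)-\px(\ga_q)
&=f_0(h)-g_0(h)-\frac{M-m}2\Bigl(\ep-\int_q^1t\xi''(t)\,dt\Bigr)\notag\\
&\ge c'\ep^{3/2}-\frac{M-m}2(1-q)\ep.\label{balance}
\end{align}
Since $\ep/(1-q)\to\xi''(1)>0$ as $q\to1$, the last term is $O(\ep^2)$. Hence the right side is positive for $q$ close to $1$.\qed

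\section{Proofs of the main results}

\begin{proof}[\bf Proof of Theorem \ref{main}]
If the support of $\ga_P(dt)$ were finite or empty, then $\ga_P$ would be a step function as in Section 2. By Theorem \ref{lower}, it would not minimize $\px$.
\end{proof}

\begin{remark}
It is stated in \cite[Remark 7]{ACZ}, with the details omitted, that stochastic control can be used to show that $\ga_P$ is not constant on any interval $[a,1)$. Our argument gives this too. Suppose that $\ga\in\ux$ equals $m$ on $[a,1)$. If $m=0$, then $\ga\equiv0$ and Theorem \ref{lower} applies, so let $m>0$. It is enough to prove \eqref{gain} for step functions with $q_n=a$ and $m_n=m$, with $c'$ depending only on $\xi,h,a,m,M$. Indeed, \eqref{balance} then passes to $\ga$ by the $L^1$ continuity of $\px$.

Let $D_i=e^{mf_i}-e^{mg_i}$. By Lemma \ref{corner},
\[
D_n(x)=p_{w_n}*D_{n+1}(x)\ge\frac{mc\,\ep^{3/2}}{\sqrt{2\pi v_n}}\,e^{-(|x|+1)^2/v_n}.
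\]
For $i<n$, the number $e^{mf_i(x)}$ is the power mean of order $m_i/m\in[0,1]$ of the random variable $e^{mf_{i+1}(x+\sqrt{v_i}z)}$, and likewise for $g_i$. Such means are superadditive (the reverse Minkowski inequality) and dominate the geometric mean. Thus $\log D_i\ge p_{v_i}*\log D_{i+1}$, and
\[
\log D_0(h)\ge\e\log D_n\bigl(h+\sqrt{\xi'(a)}\,z\bigr)\ge\log\ep^{3/2}-C,
\]
where $C$ depends only on $\xi,h,a,m,M$. Jensen's inequality gives $f_0\le T_{m,\xi'(1)}\av$, so that $D_0(h)\le mZ_m(\xi'(1),h)\,(f_0(h)-g_0(h))$. This proves the required form of \eqref{gain}.
\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{positive}]
We follow \cite{ACZ} and use a compactness result from \cite[Section 3 and the proof of Lemma 3]{AC17}: every sequence $\beta_l\to\infty$ has a subsequence along which $\beta_l\alpha_{P,\beta_l}(dt)$ converges vaguely on $[0,1)$ to the measure induced by a minimizer of $\px$, that is, to $\ga_P(dt)$.

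If the theorem fails, there are $k\ge1$ and such a convergent sequence for which every $\alpha_{P,\beta_l}(dt)$ has at most $k$ points in its support. By Theorem \ref{main}, we can find $k+1$ nonnegative continuous functions with disjoint compact supports in $[0,1)$, each with positive integral against $\ga_P(dt)$. For large $l$, each of them also has positive integral against $\alpha_{P,\beta_l}(dt)$. This is a contradiction.
\end{proof}

\end{document}
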